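\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cube}[1]{\mathrm{B}^{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\renewcommand{\epsilon}{\varepsilon}

\title[Putinar's Positivstellensatz by repeated squaring]
{Putinar's Positivstellensatz on the hypercube\\ by repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial $f$ that is positive on the hypercube $[-1,1]^n$ has a
Putinar-type representation, and Baldi and Slot proved that degree
$O(\fmax/\fmin)$ suffices. We give a one-page proof of their theorem, including
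its explicit dependence on $n$ and on $d=\deg f$. The proof subtracts squares
from $f$ until the remainder is nearly constant, and then writes down a
representation of the remainder. It needs no other Positivstellensatz, no
approximation kernel and no Markov inequality. It also gives the stronger bound
$4ns\log(4s)$, where $s=d\sqrt{\fmax/\fmin}$. A separate short argument proves
the accompanying lower bound of Baldi and Slot, with exponent $1/4$ in place
of~$1/8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cube{n}=[-1,1]^n$ be the hypercube, described by the inequalities
$1-x_i^2\ge0$, and let $\Sigma[\x]$ be the cone of sums of squares in
$\R[\x]=\R[x_1,\dots,x_n]$. One can certify that a polynomial is nonnegative on
$\cube{n}$ by exhibiting it as an element of the \emph{truncated quadratic
module}
\[
  \Q(\cube{n})_r=\Big\{\sigma_0+\sum_{i=1}^n(1-x_i^2)\sigma_i \;:\;
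  \sigma_i\in\Sigma[\x],\ \text{every summand has degree}\le r\Big\}.
\]
By Putinar's Positivstellensatz~\cite{Putinar}, each $f$ that is strictly
positive on $\cube{n}$ has such a certificate for some $r$. An \emph{effective}
version of this result bounds $r$ in terms of $n$, the degree of $f$, and the
ratio
\[
  \kappa=\fmax/\fmin
\]
between the largest and smallest values of $f$ on $\cube{n}$. This note is
about the following effective version.

\begin{theorem}[{Baldi and Slot \cite[Thms.~3 and 11]{BS}}]\label{thm:BS}
There is an absolute constant $\mathfrak c>0$ such that every polynomial $f$ of
degree $d$ that is positive on $\cube{n}$ lies in $\Q(\cube{n})_{rn}$ as soon as
\[
  r\ge 4\mathfrak c\,d^2(\log n)\,\kappa
  +\max\Big\{\pi d\sqrt{2n},\ \sqrt{2\mathfrak c\,C(n,d)\,\kappa}\Big\}.
\]
Here $C(n,d)$ is the constant in the Schm\"udgen-type bound of Laurent and
Slot~\cite{LS}.
\end{theorem}

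\subsection{Our contributions}
Our main contribution is a short, self-contained proof of
Theorem~\ref{thm:BS}. What the argument gives directly is the following.

\begin{theorem}[Upper degree bound]\label{thm:upper}
Let $f$ be a polynomial of degree $d\ge1$ that is positive on $\cube{n}$, and
put $s=d\sqrt{\kappa}$. Then
\[
  f\in\Q(\cube{n})_{rn}\qquad\text{for all}\quad r\ge 4s\log(4s).
\]
\end{theorem}

The leading term in Theorem~\ref{thm:BS} is $4\mathfrak c\,s^2\log n$, so that
theorem follows easily; see Corollary~\ref{cor:BS}. Baldi and Slot also prove a
lower bound of order $\epsilon^{-1/8}$ for the polynomial
below~\cite[Thm.~4]{BS}. To cover both of their results, we add a short proof
of this bound in a sharper form.

\begin{theorem}[Lower degree bound]\label{thm:lower}
Let $n\ge2$, $r\in\N$ and $\epsilon>0$. If $(1-x_1^2)(1-x_2^2)+\epsilon$ lies
in $\Q(\cube{n})_r$, then $r\ge\frac1{10}\,\epsilon^{-1/4}$.
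\end{theorem}

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:related} compares our proofs with earlier ones, and
Section~\ref{sec:prelim} recalls the Chebyshev polynomials.
Theorems~\ref{thm:upper} and~\ref{thm:BS} are proved in
Section~\ref{sec:upper}, and Theorem~\ref{thm:lower}, independently, in
Section~\ref{sec:lower}. Section~\ref{sec:discussion} comments on sharpness.

\section{Related works and applications}\label{sec:related}

\subsection{General effective Positivstellens\"atze}
For a fixed Archimedean quadratic module and fixed $d$, Nie and
Schweighofer~\cite{NS} obtained a degree bound exponential in a power of (the
analogue of) $\kappa$, and Baldi and Mourrain~\cite{BM} a polynomial one. The
optimal order is $\sqrt\kappa\log^2\kappa$. This was announced by Blomenhofer
et al.~\cite{Opt}, and a proof is given by Zhao and Gan~\cite{ZG}. That proof
uses the effective Krivine--Stengle theorem, quantifier elimination and
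rational approximation. As in our argument, its square root comes from
Chebyshev polynomials. The constants depend on the module and on $d$ in an
unspecified way.

\subsection{Effective Positivstellens\"atze for the hypercube}
The original proof of Theorem~\ref{thm:BS} has three stages. A multivariate
Markov inequality shows that $f$ stays positive on a larger cube. The effective
Schm\"udgen theorem of~\cite{LS}, which rests on the Jackson kernel, is applied
on that cube. The resulting certificate is then moved to the quadratic module
by way of an $L^{2q}$-ball.

Gribling, de Klerk and Vera~\cite{GKV1,GKV2} take a different route. They
construct a sum-of-squares kernel, estimate how well it reproduces $f$ in the
$\ell_1$-norm of the Chebyshev coefficients, and absorb the error into the
quadratic module. With a squared and renormalized Fej\'er kernel, this gives
degree $O(\sqrt\kappa\log^{3/2}\kappa)$ for fixed $n$ and $d$~\cite{GKV2}.
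Finally, the optimal order $\kappa^{1/4}$ for fixed $n$ and $d$ is announced in
\cite[Thm.~2.10]{Opt}, with a Lean certificate in place of a written proof. In
its dependence on $\kappa$ that result is stronger than
Theorem~\ref{thm:upper}; its statement leaves the dependence on $n$ and $d$
open.

Our proof has no counterpart of the kernel estimates on which
\cite{BS,GKV1,GKV2} depend. It recovers Theorem~\ref{thm:BS} in the following
form, from which $C(n,d)$ has disappeared.

\begin{corollary}[Theorem~\ref{thm:BS} with smaller constants]\label{cor:BS}
Let $f$ be a polynomial of degree $d$ that is positive on $\cube{n}$. Then
$f\in\Q(\cube{n})_{rn}$ for all
\[
  r\ge\max\{8d^2(\log n)\,\kappa,\ 2d\}.
\]
In particular, Theorem~\ref{thm:BS} holds for every $\mathfrak c\ge2$.
\end{corollary}

This includes the constant used in \cite{BS}, which by its definition in
\cite[Lem.~21]{BS} is at least $2(4/3)^2-1=23/9$.

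Our two lemmas have precedents. Lemma~\ref{lem:crude} is a variant of the
absorption step of \cite{GKV1}; see de Klerk and Vera~\cite{KV} for the
preordering. Subtracting squares repeatedly, as in Lemma~\ref{lem:double}, goes
back to the iteration $A\mapsto A-A^2$ used by F.~Riesz for positive
operators~\cite{RN}. The appendix of \cite{BS} iterates the identity
$2(1-x)=(1-x)^2+(1-x^2)$ on a single coordinate. Rescaling a quadratic
iteration so that it generates Chebyshev polynomials is familiar from matrix
inversion~\cite{PS}. What we add is the observation that this iteration,
applied to $f$ itself, leaves nothing to do but the absorption step.

\subsection{Lower degree bounds}
Stengle~\cite{Stengle} derived lower bounds by estimating a multiplier just
outside the feasible set. Baldi and Slot adapted his method to a corner of the
square. We follow their strategy, but first localize at the corner with a
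Fej\'er-type weight. The exponent $1/4$ is not new. It is announced, again with
a Lean certificate, in \cite[Thm.~2.12]{Opt}, where it is traced to a
conjecture of Baldi and Ko\v{c}vara. We have not compared our arguments with
the Lean code of~\cite{Opt}.

\subsection{Applications to polynomial optimization}
The moment-SOS hierarchy~\cite{Lasserre} approximates the minimum of a
polynomial $p$ on $\cube{n}$ by
$p_{(r)}=\sup\{\lambda: p-\lambda\in\Q(\cube{n})_r\}$.
Theorem~\ref{thm:upper} gives an explicit error bound.

\begin{corollary}
Let $p$ have degree $d\ge1$, and let $r\ge3$ satisfy $r\ge8d\log r$. Then
\[
  p_{\min}-p_{(rn)}\le 22\,(p_{\max}-p_{\min})\Big(\frac{d\log r}{r}\Big)^2.
\]
\end{corollary}

\begin{proof}
Put $s=r/(4\log r)$, $\kappa=(s/d)^2\ge4$ and
$\delta=(p_{\max}-p_{\min})/(\kappa-1)$. The polynomial $f=p-p_{\min}+\delta$
has $\fmax/\fmin=\kappa$, and $4s\log(4s)\le r$. By Theorem~\ref{thm:upper},
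the error is at most $\delta\le\frac{4}{3\kappa}(p_{\max}-p_{\min})$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Logarithms are natural and $\N=\{0,1,2,\dots\}$. For $\alpha\in\N^n$ we write
$|\alpha|=\sum_i\alpha_i$. We abbreviate $\Q(\cube{n})_r$ to $\Q_r$. This is a
convex cone that grows with $r$ and contains all squares of degree at most $r$.

\subsection{Chebyshev polynomials}
The polynomials $T_m$ and $U_m$ of degree $m$ are defined by
$T_m(\cos\theta)=\cos m\theta$ and
$U_{m-1}(\cos\theta)\sin\theta=\sin m\theta$, with $U_{-1}=0$. On $[-1,1]$ we
have $|T_m|\le1$ and $|U_{m-1}|\le m$. The definitions also give
\begin{equation}\label{eq:cheb}
  1-T_m^2=(1-x^2)\,U_{m-1}^2,\qquad
  T_{2m}=2T_m^2-1,\qquad
  T_m(\cosh u)=\cosh mu .
\end{equation}
The $\binom{n+D}{n}$ products $T_\alpha(\x)=\prod_iT_{\alpha_i}(x_i)$ with
$|\alpha|\le D$ form a basis for the polynomials of degree at most $D$.

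\section{Proof of the upper degree bound}\label{sec:upper}

\subsection{Overview of the proof}
Up to a positive factor, $f=a-h$ with a constant $a>1$ and a polynomial $h$
such that $|h|\le1$ on $\cube{n}$.

\medskip\noindent\textbf{a. A crude representation.}
If $h$ has degree $D$ and $a$ exceeds a threshold that is polynomial in $D$,
completing squares shows that $a-h\in\Q_{2D}$.

\medskip\noindent\textbf{b. Repeated squaring.}
Subtracting one square and rescaling replaces $(a,h)$ by $(2a^2-1,\,2h^2-1)$.
The degree doubles, and the bound $|h|\le1$ is preserved.

\medskip\noindent\textbf{c. Comparing growth rates.}
Along this iteration $a$ grows exponentially in the degree, so it soon passes
the threshold.

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}[Crude representation]\label{lem:crude}
If $\deg p\le D$ and $|p|\le1$ on $\cube{n}$, then $b-p\in\Q_{2D}$ for every
real $b$ with $2b\ge 2^n+\binom{n+D}{n}$.
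\end{lemma}

\begin{proof}
Write $p=\sum_{|\alpha|\le D}c_\alpha T_\alpha$. After the substitution
$x_i=\cos\theta_i$, the $T_\alpha$ are orthogonal on $[0,\pi]^n$ and have mean
square at least $2^{-n}$, while $p$ has mean square at most $1$. Hence
$\sum_\alpha c_\alpha^2\le2^n$. Telescoping and \eqref{eq:cheb} give, for
$|\alpha|\le D$,
\[
  1-T_\alpha^2=\sum_{i=1}^n(1-x_i^2)
  \Big(U_{\alpha_i-1}(x_i)\prod_{j<i}T_{\alpha_j}(x_j)\Big)^2\in\Q_{2D}.
\]
Therefore
\[
  \sum_{|\alpha|\le D}c_\alpha^2+\binom{n+D}{n}-2p
  =\sum_{|\alpha|\le D}\Big((c_\alpha-T_\alpha)^2+(1-T_\alpha^2)\Big)
  \in\Q_{2D},
\]
and $2(b-p)$ exceeds the left-hand side by a nonnegative constant.
\end{proof}

\begin{lemma}[Repeated squaring]\label{lem:double}
Let $a\ge1$, let $h\in\R[\x]$ have degree $d$, and let $N$ be a power of two.
If $T_N(a)-T_N(h)\in\Q_{2Nd}$, then $a-h\in\Q_{2Nd}$.
\end{lemma}

\begin{proof}
Put $F_m=T_m(a)-T_m(h)$, so that $F_1=a-h$ and $\deg F_m\le md$. From
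$T_{2m}=2T_m^2-1$ we get
\[
  4\,T_m(a)\,F_m=2F_m^2+F_{2m}.
\]
Since $T_m(a)>0$, it follows for $m\le N$ that $F_{2m}\in\Q_{2Nd}$ implies
$F_m\in\Q_{2Nd}$. Apply this with $m=N/2,N/4,\dots,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As $f$ is not constant, $\kappa>1$ and $s>d\ge1$. Set
\[
  h=\frac{\fmax+\fmin-2f}{\fmax-\fmin},\qquad
  a=\frac{\kappa+1}{\kappa-1},\qquad
  u=\log\frac{1+1/\sqrt\kappa}{1-1/\sqrt\kappa}.
\]
Then $|h|\le1$ on $\cube{n}$, and $a-h=2f/(\fmax-\fmin)$. Moreover $a=\cosh u$
and $u\ge2/\sqrt\kappa=2d/s$.

Since $d<ns\log(4s)$, there is a power of two $N$ such that $D=Nd$ satisfies
\[
  ns\log(4s)\le D<2ns\log(4s).
\]
The binomial theorem gives $\binom{n+D}{n}s^D\le(1+s)^{n+D}$, and so
\[
  \binom{n+D}{n}\le(1+s)^n(1+1/s)^D\le(2s)^ne^{D/s}.
\]
The right-hand side also bounds $2^n$. Consequently,
\[
  2^n+\binom{n+D}{n}\le(4s)^ne^{D/s}\le e^{2D/s}\le e^{Nu}
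  \le2\cosh Nu=2\,T_N(a).
\]
The polynomial $T_N(h)$ has degree $D$, and $|T_N(h)|\le1$ on $\cube{n}$. Thus
$T_N(a)-T_N(h)\in\Q_{2D}$ by Lemma~\ref{lem:crude}, and $a-h\in\Q_{2D}$ by
Lemma~\ref{lem:double}. As $2D<4ns\log(4s)\le rn$, we conclude that
$f\in\Q_{rn}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS} and Theorem~\ref{thm:BS}]
The case $d=0$ is trivial, so let $d\ge1$. If $n\ge2$, then
$\log(4s)\le s\log4\le2s\log n$, because $s\ge1$. Hence
$4s\log(4s)\le8d^2(\log n)\kappa$, and Theorem~\ref{thm:upper} applies.

The case $n=1$ is classical. Up to a positive constant, $f$ is a product of at
most $d$ factors, each a sum of squares of degree two or of the form $b\pm x$
with $b>1$. All of them lie in $\Q_2$, since
$2(1\pm x)=(1\pm x)^2+(1-x^2)$. With a single constraint we have
$\Q_k\cdot\Q_l\subseteq\Q_{k+l}$, so $f\in\Q_{2d}$.

Theorem~\ref{thm:BS} follows for every $\mathfrak c\ge2$, as
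$2d\le\pi d\sqrt{2n}$.
\end{proof}

\section{Proof of the lower degree bound}\label{sec:lower}

This section uses the classical inequalities of Chebyshev and A.~Markov
(see~\cite{Rivlin}). If a real univariate polynomial $q$ of degree at most $m$
satisfies $|q|\le K$ on $[-1,1]$, then
\begin{equation}\label{eq:markov}
  |q(\cosh u)|\le K\cosh mu\quad(u\in\R),\qquad
  |q'(y)|\le Km^2\quad(|y|\le1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Clearly $r\ge4$. Suppose for a contradiction that $\eta:=r^4\epsilon<10^{-4}$.
Evaluate the given representation at $(x,y,0,\dots,0)$ with $|y|\le1$, and
discard the nonnegative terms that do not involve $\sigma_1$. This leaves a sum
of squares $\sigma(x,y)$ of degree at most $r$ with
\begin{equation}\label{eq:drop}
  (1-x^2)\,\sigma(x,y)\le(1-x^2)(1-y^2)+\epsilon\qquad(x\in\R,\ |y|\le1).
\end{equation}
Put $\xi=\cosh(1/r)$ and $g(y)=U_{r-1}(y)^2\,\sigma(\xi,y)$. We claim that
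\begin{equation}\label{eq:sandwich}
  1-T_r(y)^2-\eta\ \le\ g(y)\ \le\ 8\,\big(1-T_r(y)^2+\eta\big)
  \qquad(|y|\le1).
\end{equation}
Since $\xi^2-1\ge1/r^2$, taking $x=\xi$ in \eqref{eq:drop} gives
$\sigma(\xi,y)\ge1-y^2-\epsilon r^2$. Multiplication by $U_{r-1}(y)^2\le r^2$
yields the first inequality. For the second, fix $y$ and multiply
\eqref{eq:drop} by $U_{r-1}(x)^2U_{r-1}(y)^2$. By \eqref{eq:cheb},
\[
  0\le\big(1-T_r(x)^2\big)\,U_{r-1}(y)^2\,\sigma(x,y)\le1-T_r(y)^2+\eta
  \qquad(|x|\le1).
\]
The middle expression has degree at most $3r$ in $x$, and its value at $x=\xi$
is $-\sinh^2(1)\,g(y)$. The claim now follows from \eqref{eq:markov}, because
$\cosh(3)/\sinh^2(1)<8$.

As $g$ is a sum of squares, $g=\|P\|^2$ for a vector $P$ of polynomials of
degree at most $3r/2$, where $\|\cdot\|$ is the Euclidean norm. By
\eqref{eq:sandwich}, $\|P(1)\|\le0.03$ and $\|P\|\le3$ on $[-1,1]$. Markov's
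inequality, applied to $\langle v,P\rangle$ for all unit vectors $v$, gives
$\|P'\|\le7r^2$ on $[-1,1]$. The point $y_0=\cos\frac1{10r}$ satisfies
$1-y_0\le1/(200r^2)$, so
\[
  g(y_0)\le(0.03+7/200)^2<0.005 .
\]
But \eqref{eq:sandwich} gives $g(y_0)\ge\sin^2(0.1)-10^{-4}>0.009$, a
contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have obtained the degree bound $O(nd\sqrt\kappa\,\log(2d\kappa))$ with an
absolute implied constant. This addresses the wish expressed in
\cite[Sec.~6]{BS} for a bound that stays informative as $n$ and $d$ grow.

\medskip\noindent\textbf{Dependence on the dimension.}
The factor $n$ is necessary, by the lower bounds of Grigoriev~\cite{Grigoriev}
and Schoenebeck~\cite{Schoenebeck} for systems of parity constraints. For some
$\gamma>0$ and all large $n$, these provide a multilinear cubic form $q$ with
$|q|\le1/4$ on $\{-1,1\}^n$, and a linear functional $L$ on the polynomials of
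degree at most $\gamma n$ with the following properties: $L$ is nonnegative on
squares, vanishes on multiples of each $1-x_i^2$, and has $L(1)=L(q)=1$. By
multilinearity, $f=\frac12-q$ is positive on $\cube{n}$ with $\kappa\le3$. Yet
$L(f)<0$, so $f\notin\Q_{\gamma n}$.

\medskip\noindent\textbf{Improving the upper degree bound.}
The hypercube enters the proof of Theorem~\ref{thm:upper} only through
Lemma~\ref{lem:crude}, and the logarithm is the cost of the binomial
coefficient there. We do not know whether the logarithm can be removed while
keeping an absolute constant. Reaching the exponent $1/4$ of \cite{Opt} would
take a further idea, since $T_N(a)$ stays close to $1$ until $N$ is of order
$\sqrt\kappa$.

\end{document}
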